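\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\on}{\operatorname}
\newcommand{\C}{\mathbb{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Co}{\mathcal{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\pH}{{}^{p}\mathcal{H}}
\newcommand{\ptau}{{}^{p}\tau}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fp}{\mathfrak{p}}
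\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fR}{\mathfrak{R}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Pol}{\on{Pol}}
\newcommand{\Eul}{\on{Eul}}
\newcommand{\vol}{\on{vol}}
\newcommand{\tr}{\on{tr}}
\newcommand{\res}{\on{res}}
\newcommand{\SU}{\on{SU}}
\newcommand{\qu}{/\!\!/}
\newcommand{\eps}{\epsilon}
\newcommand{\om}{\omega}
\newcommand{\sig}{\sigma}
\newcommand{\tpi}{2\pi i}
\newcommand{\hh}{\tfrac12}

\begin{document}
\sloppy

\title[Intersection pairings on singular moduli spaces]{Witten's formulas for singular moduli spaces of flat $G$-bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Witten's formula for the intersection pairings on a moduli space of flat $G$-bundles was proved by Meinrenken for markings that give rise to an orbifold. We remove this hypothesis. For arbitrary markings, the same series computes the pairing on intersection cohomology, once it is applied to classes satisfying a degree condition along the reducible bundles. We prove this for all singular quotients by group-valued or ordinary moment maps, with no balancing assumption on the weights.
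\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Let $G$ be a compact, simply connected Lie group, and let $\Co_1,\ldots,\Co_r$, $r\ge 0$, be conjugacy classes in $G$. Flat $G$-bundles over an oriented surface of genus $s$ with $r$ boundary circles, with boundary holonomies in these classes, are parametrized by $\M=\Phi^{-1}(e)/G$, where
\begin{equation}\label{eq:M}
M=G^{2s}\times\Co_1\times\cdots\times\Co_r,\qquad
\Phi=\prod_{j=1}^s[g_j,\tilde g_j]\prod_{l=1}^r h_l .
\end{equation}
If $e$ is a regular value of $\Phi$, then $\M$ is an orbifold. If not, the singularities are in general worse, and the natural carrier of an intersection pairing is the intersection cohomology $IH(\M)$. This already happens for a closed surface without markings.

Witten \cite{wi} expressed the intersection numbers of the Atiyah--Bott classes as a series over the irreducible representations of $G$. For $\SU(N)$-bundles of degree prime to $N$ this was proved by Jeffrey--Kirwan \cite{jk}. Meinrenken \cite{me} proved it for all simple groups and all markings for which $e$ is a regular value. His main theorem is a localization formula for regular quotients of spaces with group-valued moment map. A $K$-theoretic approach is due to Teleman--Woodward \cite{tw}.

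Less is known at singular values. For projective quotients, equivariant cohomology surjects onto intersection cohomology \cite{kir,wo}, but to compute pairings one must know which representatives may be multiplied. For \emph{weakly balanced} actions Kiem \cite{ki} identified $IH$ with a subspace of equivariant cohomology cut out by degree bounds; see \cite{kw1} for a symplectic version. Jeffrey--Kiem--Kirwan--Woolf \cite{jkkw1,jkkw2} used this to compute the pairings on such quotients, and on moduli spaces of vector bundles of non-coprime rank and degree. The latter spaces were recently revisited by Bu--Kiem \cite{bk} and Felisetti--Trapeznikova \cite{ft}. For stacks with self-dual tangent representations, such as the stack of semistable $G$-bundles without markings, $IH$ has been located inside the cohomology of the stack \cite{mr,he,bdikp}. All of these results concern singularities at which positive and negative weights are in balance, and markings destroy this balance. Circle actions were treated without such an assumption by Lerman--Tolman \cite{lt}.

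In this paper we prove Witten's formula with no condition on the markings, and Meinrenken's localization formula with no regularity hypothesis. Let $Z=\Phi^{-1}(e)$, and suppose that the generic stabilizer on $Z$ is finite, of order $k$. (The other case reduces to this one.) A \emph{face} of $Z$ is a component of the fixed point set of a torus $S$ which is a maximal torus of the stabilizer of one of its points. For \eqref{eq:M}, the quotients of the faces are moduli spaces for Levi subgroups. The restriction of a class $a\in H_G(Z)$ to a face is a polynomial function on the Lie algebra of $S$. We call $a$ \emph{admissible} if, for every face, the pairing of this polynomial with every admissible class of the face has degree less than half the complex codimension of the face in the quotient. Our main result is that there is a canonical surjection $\kappa$ from the admissible classes onto $IH(Z/G)$, and that for admissible $a,b$ of complementary degrees
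\[
\langle\kappa(a),\kappa(b)\rangle=k\,\lim_{\eps\to0^+}\W_\eps(ab).
\]
Here $\W_\eps$ is Witten's series with its Gaussian convergence factor. See Theorems \ref{th:ih}, \ref{th:main} and \ref{th:moduli}. For the moduli spaces, the conditions for admissibility are themselves given by Witten series, so that $IH(\M)$ and its pairing are obtained from explicit series by finite linear algebra. As a by-product we obtain Kirwan surjectivity onto intersection cohomology for quotients that need not be algebraic (Corollary \ref{cor:kirwan}), a question left open in \cite{jmw}.

The definition of admissibility is recursive, and we do not give a basis of $IH(\M)$ in closed form. One would like to drop the test classes, and simply bound the degree of the restriction of $a$, as in \cite{ki}. This is possible for self-dual slices (Proposition \ref{prop:sym}). We show that it is impossible in general, even for $\SU(3)$ (Proposition \ref{prop:nine}).

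The proof has an analytic and a topological half. We first show that the constant term of $\W_\eps$ is a linear functional on $H_G(Z)$ extending integration over the open stratum. We then use this functional to split off the intersection complex from the sheaf of equivariant cochains. It takes the place of a global decomposition theorem, which we cannot invoke since the quotient is algebraic only locally. The remaining summands are detected on the faces.

Section \ref{sec:qham} collects background material and introduces faces. Section \ref{sec:series} contains the analytic half, and Section \ref{sec:ih} the topological half and the localization formula. The moduli spaces are treated in Section \ref{sec:moduli}. Two lemmas on constructible sheaves are proved in the Appendix.

\vskip.2in
\noindent{\bf Notation.} Except in Section \ref{sec:moduli}, $G$ is any compact, connected Lie group, with an invariant inner product identifying $\g$ and $\g^*$. Let $T$ be a maximal torus, $\fp=\ft^\perp$, and $W$ the Weyl group. The weight lattice $\Lambda^*$ is dual to the kernel of $\exp\colon\ft\to T$, and we write $(\exp\xi)^\lambda=e^{\tpi\lambda\cdot\xi}$. Let $\fR_+$ be the set of positive roots, $n_+$ their number, $\rho$ their half-sum, and
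\[
\Delta(\xi)=\prod_{\alpha\in\fR_+}\alpha\cdot\xi .
\]
We orient $\fp$ by $\fR_+$; its equivariant Euler class is then $(-1)^{n_+}\Delta$. Riemannian volumes are denoted $\vol_T,\vol_G$. Cohomology has complex coefficients. The zero polynomial has degree $-\infty$.

\section{Group-valued moment maps and singular quotients}\label{sec:qham}
\subsection{Higher q-Hamiltonian forms}
We use the Cartan complex $\Omega_G(M)$, with $\dd_G=\dd-\iota(\xi_M)$, where $\xi_M$ generates the flow $\exp(-t\xi)$. An invariant polynomial $p\in\Pol(\g)^G$, with gradient $p'$, transgresses to the closed equivariant form
\begin{equation}\label{eq:eta}
\eta^p_G(\xi)=-\theta^L\cdot\int_0^1p'\Big((1-t)\xi+t\on{Ad}_{g^{-1}}\xi-\tfrac{t(1-t)}2[\theta^L,\theta^L]\Big)\dd t
\end{equation}
on $G$; see \cite[\S2.2]{me}. For a torus this is $-p'(\xi)\cdot\theta_T$. The superscript is dropped for $p=\hh\|\xi\|^2$.

A \emph{q-Hamiltonian $G$-space} \cite{amm} is a $G$-manifold $M$ with an invariant $2$-form $\om$ and an equivariant map $\Phi\colon M\to G$, such that $\dd_G\om=\Phi^*\eta_G$ and $\ker\om_x=\{\xi_M(x)\mid\on{Ad}_{\Phi(x)}\xi=-\xi\}$. A \emph{higher q-Hamiltonian form} for $p$ is a solution of $\dd_G\om^p=\Phi^*\eta_G^p$.

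Let $Z$ be a compact connected component of $\Phi^{-1}(e)$, and put
\[
X=Z/G,\qquad n=\hh\dim M-\dim G .
\]
The ring $H_G(Z)$ is the direct limit of $H_G(U)$ over invariant neighborhoods $U$ of $Z$. Near $e$, the form $\eta_G^p$ has a primitive whose pull-back to $e$ is zero, and it is unique up to a coboundary. Subtracting its pull-back from $\om^p$ gives a class $[\om^p]\in H_G(Z)$.

For $\om$ itself, this procedure turns a neighborhood of $Z$ into a symplectic manifold with ordinary moment map $\log\Phi$, and it can be reversed \cite[\S3.1]{me}. Hence all statements about the germ of $M$ along $Z$ apply equally to ordinary moment maps. We give this germ the symplectic orientation. With our signs, the closed extension of the symplectic form is obtained by \emph{adding} the moment map. For this reason our formulas contain $\Phi^\lambda$ where \cite{me} has the complex conjugate.

We will use the following two results, neither of which requires $e$ to be regular. Let $G$ be simply connected, and $M$ compact and connected. Then $\Phi^{-1}(e)$ is connected or empty \cite[Theorem 7.2]{amm}. If moreover $\om^p$ exists for every $p$, then $H_G(\Phi^{-1}(e))$ is generated by the image of $H_G(M)$ and the classes $[\om^p]$ \cite[Theorem 3]{btw}.

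\subsection{Abelianization}\label{subsec:abel}
We recall a construction from \cite[\S3.2]{me}. Elements of $G$ near $T$ are uniquely of the form $t\exp v$, with $t\in T$ and $v\in\fp$ small. On the pre-image $N\subset M$ of this tubular neighborhood, write $\Phi=\Phi_T\exp\psi$. The homotopy operator of the tubular neighborhood produces $T$-equivariant forms $\gamma^p$, with zero pull-back to $T$, such that $\om^p_N=\om^p-\Phi^*\gamma^p$ satisfies
\begin{equation}\label{eq:abel}
\dd_T\om^p_N(\xi)=-p'(\xi)\cdot\Phi_T^*\theta_T .
\end{equation}
The form $\om_N$ is an ordinary $2$-form. Near $Z$ put $\phi=\log\Phi_T$. Then $\om^p_N+\phi\cdot p'(\xi)$ is closed, and represents the image of $[\om^p]$ in $H_T(Z)$. In particular,
\[
\Omega(\xi)=\om_N+\phi\cdot\xi
\]
represents $[\om]$. Let $\tau_N=\psi^*\tau$, where $\tau$ is a $T$-equivariant Thom form of $\fp$ with small support.

\subsection{Charts}\label{subsec:charts}
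Let $z\in Z$ have stabilizer $H$. Let $V$ be the symplectic slice at $z$, a unitary $H$-module with quadratic moment map $\mu_V$. Near $G.z$, the set $Z$ is isomorphic to $G\times_H\mu_V^{-1}(0)$ \cite{sl}. Thus a neighborhood of $[z]\in X$ is identified with a neighborhood of the origin in the affine variety
\[
\mu_V^{-1}(0)/H=V\qu H_\C .
\]
We call this the \emph{chart} at $[z]$. There is an $H$-equivariant deformation retraction of $V$ onto $\mu_V^{-1}(0)$ preserving the fibers of $V\to V\qu H_\C$ \cite{ne,sc}.

The components of the orbit type sets form a stratification of $X$ by symplectic manifolds, with a unique open stratum $X^\circ$, which is dense \cite{sl}. In a chart this is Luna's stratification. We write $2d_R$ for the dimension of a stratum $R$. If $V=V^H\oplus V_1$, the chart is a stratified product $V^H\times(V_1\qu H_\C)$, and the stratum through $[z]$ is $V^H$.

We call $Z$ \emph{stable} if it contains a point with finite stabilizer. In that case $\dim X=2n$, and we denote by $k$ the order of the stabilizers over $X^\circ$. There is then a natural map $H_c(X^\circ)\to H_G(Z)$.

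\begin{definition}
A \emph{trace} for a stable $Z$ is a linear functional $\tr$ on $H_G(Z)$, vanishing in degrees $\ne2n$, whose composition with $H^{2n}_c(X^\circ)\to H^{2n}_G(Z)$ is integration over $X^\circ$.
\end{definition}

Traces exist by Proposition \ref{prop:local} below. In general they are not unique.

\subsection{Faces}
Let $S\subset G$ be a torus, with centralizer $G_S$. Near $Z^S$, the fixed point manifold $M^S$ is a Hamiltonian $G_S/S$-space with zero level $Z^S$.

\begin{definition}
A \emph{face} $\sig=(S,Z_\sig)$ consists of a torus $S$ and a component $Z_\sig$ of $Z^S$ which is stable for the group $G_\sig=G_S/S$. It is \emph{proper} if $S\neq\{e\}$. We write $X_\sig=Z_\sig/G_\sig$ and $2n_\sig=\dim X_\sig$, and denote by $f_\sig\colon X_\sig\to X$ the natural map.
\end{definition}

Stability of $Z_\sig$ means that $S$ is a maximal torus in the stabilizer of some point of $Z_\sig$. Hence there are finitely many faces up to conjugation. The faces of $Z_\sig$ correspond to the faces $(S',Z_{\sig'})$ of $Z$ with $S'\supset S$ and $Z_{\sig'}\subset Z_\sig$.

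The orthogonal splitting $\g_S=\fs\oplus\g_\sig$ gives $H_{G_S}(Z_\sig)=H_{G_\sig}(Z_\sig)\otimes\Pol(\fs)$. We may therefore view the restriction of $a\in H_G(Z)$ as a polynomial
\[
\fs\to H_{G_\sig}(Z_\sig),\qquad\zeta\mapsto a_\sig(\zeta).
\]
In the Cartan model, $a_\sig(\zeta)(\xi')=a(\zeta+\xi')$. The class $[\om]$ restricts to the corresponding class of $Z_\sig$, with no dependence on $\zeta$.

\begin{lemma}\label{lem:finite}
Over the chart at $[z]$, the map $f_\sig$ is a disjoint union of finitely many finite algebraic maps. Each of them is a product with the identity of $V^H$, compatibly with the stratifications, and has a single point over the origin.
\end{lemma}
\begin{proof}
The set $(G/H)^S$ consists of finitely many $G_S$-orbits, say through $g_iH$. Put $S_i=g_i^{-1}Sg_i\subset H$. Over the chart, $X_\sig$ is the disjoint union of the charts $V^{S_i}\qu(H_{S_i})_\C$, for those $i$ with $g_i.z\in Z_\sig$. Their maps to $V\qu H_\C$ are finite by \cite{lu}. The other claims follow from $V^{S_i}=V^H\oplus V_1^{S_i}$, and from the fact that the norm on $\mu_V^{-1}(0)$ descends to the quotient.
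\end{proof}

\section{The Witten series at a singular value}\label{sec:series}
\subsection{The local integral}
Let $\gamma\in\Omega_T(U)$ be a cocycle on a small neighborhood $U$ of $Z$. Choose $\chi\in C_c^\infty(\ft)$ equal to $1$ near $0$, with the supports of $\chi$ and $\tau$ so small that $\chi(\phi)\tau_N$ has compact support in $U$. For $\eps>0$ define
\[
I_\eps(\gamma)=\frac{1}{(\tpi)^{\dim T}\vol_T\,\#W}\int_\ft\dd\xi\;e^{-\eps\|\xi\|^2}\Delta(\xi)\int_U\chi(\phi)\,\tau_N\,\gamma\,e^{\tpi\Omega}.
\]
This is Witten's integral \cite{wi}, abelianized as in \cite{ma,me}. For ordinary moment maps, expansions like the following one are known \cite{pa,jkkw1}. We include a short proof.

\begin{proposition}\label{prop:local}
Modulo $O(\eps^\infty)$, the integral $I_\eps(\gamma)$ depends only on the class of $\gamma$ in $H_T(Z)$. There are linear functionals $\ell_m$ on $H_G(Z)$, vanishing in degrees $\neq2m$, such that
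\[
I_\eps(a)=\sum_m\ell_m\big(a\,e^{\tpi[\om]}\big)\,\eps^{(n-m)/2}+O(\eps^\infty),\qquad a\in H_G(Z).
\]
The sum is finite. If $Z$ is stable, then $k\,\ell_n$ is a trace.
\end{proposition}
\begin{proof}
The $\xi$-integral of $e^{-\eps\|\xi\|^2+\tpi\phi\cdot\xi}$ times a polynomial is $e^{-\pi^2\|\phi\|^2/\eps}$ times a polynomial in $\phi$ and $\eps^{-1/2}$. Hence terms supported away from $\phi=0$ are $O(\eps^\infty)$, along with their $\eps$-derivatives. This disposes of the choice of $\chi$. By Stokes' theorem, changing $\gamma$ by a coboundary, or $\tau$ by a compactly supported coboundary, only adds terms containing $\dd\chi$. This proves the first claim.

The class $[\om]$ restricts to zero on each orbit in $Z$. Since $Z$ is covered by finitely many invariant open sets retracting onto such orbits, $[\om]$ is nilpotent.

Classes of odd degree integrate to zero. Let $\gamma$ have degree $2m$, and apply the grading operator $\hh(\text{form degree})+\xi\cdot\partial_\xi$ to $\Delta\,\tau_N\gamma\,e^{\tpi\Omega}$. The result is the same form multiplied by $2n_++m+\tpi\Omega$. Under the integral sign, the grading operator may be replaced by $\hh\dim M-\dim T-2\eps\partial_\eps$, using integration by parts in $\xi$. Hence
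\[
(n-m-2\eps\partial_\eps)\,I_\eps(\gamma)=\tpi\,I_\eps(\Omega\gamma).
\]
For $a\in H_G^{2m}(Z)$, sum this identity over the terms of $a\,e^{-\tpi[\om]}$. The sum telescopes, and shows that $(n-m-2\eps\partial_\eps)I_\eps(a\,e^{-\tpi[\om]})=O(\eps^\infty)$. Thus $I_\eps(a\,e^{-\tpi[\om]})=\ell_m(a)\eps^{(n-m)/2}+O(\eps^\infty)$ for a constant $\ell_m(a)$. This gives the expansion.

Now let $Z$ be stable. An orbit over $X^\circ$ has a neighborhood $B\times G/H\times O$, where $B$ is a ball in $X^\circ$, $\#H=k$, and $\Phi$ is the projection to a neighborhood $O$ of $e$. Let $\gamma$ be the pull-back of a compactly supported top form on $B$ of integral $1$. It extends by zero to a neighborhood of $Z$, and its class is annihilated by $[\om]$. We must show that $I_\eps(\gamma)\to1/k$.

After integrating over $B$, and at the cost of a factor $1/k$, we may work on $G\times O$. Let $\vartheta$ be the $\g$-valued $1$-form on $G$ with $\iota(\xi_M)\vartheta=\xi$. The symplectic orientation is $\prod_a\vartheta^a\wedge\dd\Phi_a$. The forms $\Omega$ and
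\[
-\dd_T(\phi\cdot\vartheta)=\vartheta\cdot\dd\phi-\phi\cdot\dd\vartheta+\phi\cdot\xi
\]
are both exact and have the same $0$-form part, so we may replace the first by the second. Likewise we may replace $\Delta$ by a cohomologous basic form, of top degree on $T\backslash G$. This kills the term $\phi\cdot\dd\vartheta$. Integrating out $\tau_N$ gives the sign $(-1)^{n_+}$, from reordering the $\fp$-components of the orientation. The class $(-1)^{n_+}\Delta$ descends to the Euler class of $T\backslash G$, whose integral is $\#W$. Finally, $e^{\tpi\vartheta\cdot\dd\phi}$ contributes $(\tpi)^{\dim T}\vol_T\,\dd\phi$. What remains is
\[
\frac1k\int_\ft\int_\ft e^{-\eps\|\xi\|^2+\tpi\phi\cdot\xi}\chi(\phi)\,\dd\phi\,\dd\xi=\frac1k+O(\eps^\infty).\qedhere
\]
\end{proof}

\subsection{The series}\label{subsec:series}
Assume now that $M$ is compact, with an orientation that is the symplectic one along $\Phi^{-1}(e)$. Such an orientation exists whenever $\rho$ is a weight \cite{amw}. As in \cite[\S6]{me}, let
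\[
p=\hh\|\xi\|^2+q,\qquad q=\sum_j\delta_jp_j,\qquad\om^p=\om+\om^q=\om+\sum_j\delta_j\om^{p_j},
\]
where the $\delta_j$ are formal parameters and the $\om^{p_j}$ are higher q-Hamiltonian forms. For $\lambda\in\ft$, the equation $p'(\xi)=\lambda$ has a unique solution $\xi\in\ft[[\delta]]$. Its coefficients are polynomials in $\lambda$. Let $p''_\ft$ be the Hessian of $p|_\ft$, and put
\begin{equation}\label{eq:D}
D_G(\xi)=(-1)^{n_+}(\tpi)^{\dim T}\vol_T^2\,\frac{\det p''_\ft(\xi)}{\Delta(\xi)^2}.
\end{equation}
For a cocycle $\beta\in\Omega_G(M)$, the \emph{Witten series} is
\begin{equation}\label{eq:W}
\W_\eps=\sum_\lambda\frac{e^{-\eps\|\xi\|^2}}{D_G(\xi)}\sum_F\int_F\frac{\beta(\xi)\,e^{\tpi\om^p(\xi)}\,\Phi^\lambda}{\Eul(\nu_F,\xi)},\qquad p'(\xi)=\lambda .
\end{equation}
Here $\lambda$ runs over the regular dominant weights, and $F$ over the components of the zero set of $\lambda_M$. Note that $\Phi(F)\subset T$. If $\rho$ is a weight, Weyl's dimension formula and the identity $\det p''(\xi)=\det p''_\ft(\xi)\,\Delta(\lambda)^2/\Delta(\xi)^2$ give
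\[
D_G(\xi)=(\tpi)^{\dim G}\vol_G^2\,\frac{\det p''(\xi)}{(\dim V_{\lambda-\rho})^2},
\]
where $V_{\lambda-\rho}$ is the irreducible representation of highest weight $\lambda-\rho$. So \eqref{eq:W} is the series of \cite[\S6.3]{me}, with a convergence factor.

\begin{theorem}\label{th:series}
Each coefficient of \eqref{eq:W} in $\delta$ converges absolutely for $\eps>0$. Coefficient by coefficient,
\[
\W_\eps=\sum_Z I_\eps\big([\beta]\,e^{\tpi[\om^q]}\big)+O(\eps^\infty),
\]
where $Z$ runs over the components of $\Phi^{-1}(e)$.
\end{theorem}
\begin{proof}
Let $\lambda\in\Lambda^*$ and $p'(\xi)=\lambda$. By \eqref{eq:abel}, the compactly supported form $(\tau_N\beta e^{\tpi\om_N^p})(\xi)\,\Phi_T^\lambda$ on $N$ is closed under $\dd-\iota(\xi_M)$. Suppose $\lambda$ is regular, and treat the $\delta_j$ as small real numbers. The zeroes of $\xi_M$ then lie among those of $\lambda_M$, so the Berline--Vergne formula localizes the integral to the manifolds $F$. On $F$ we have $\tau_N=(-1)^{n_+}\Delta(\xi)$, $\om_N^p=\om^p$ and $\Phi_T=\Phi$.

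The summand in \eqref{eq:W} is $W$-invariant as a function of $\lambda$. If $\lambda$ lies on a wall then so does $\xi$, and $\Delta(\xi)=0$. Therefore
\[
\W_\eps=\frac{1}{(\tpi)^{\dim T}\vol_T^2\,\#W}\sum_{\lambda\in\Lambda^*}\frac{e^{-\eps\|\xi\|^2}\Delta(\xi)}{\det p''_\ft(\xi)}\int_N\big(\tau_N\beta e^{\tpi\om^p_N}\big)(\xi)\,\Phi_T^\lambda .
\]
Each coefficient in $\delta$ of the integrand is $e^{-\eps\|\lambda\|^2}\Phi_T^\lambda$ times a form that is polynomial in $\lambda$ and $\eps$. This proves convergence, and allows us to use Poisson's formula
\[
\sum_{\lambda\in\Lambda^*}f(\lambda)\,t^\lambda=\vol_T\sum_{\exp\phi=t}\int_\ft f(\lambda)e^{\tpi\lambda\cdot\phi}\,\dd\lambda .
\]
The terms with $\phi$ bounded away from $0$ add up to $O(\eps^\infty)$. We may thus keep only $\phi=\log\Phi_T$, and insert $\chi(\phi)$.

Next substitute $\lambda=p'(\xi)$ in the integral over $\ft$. This is legitimate for formal power series with Schwartz coefficients, since the $u$-derivative of $f(\xi+uq'(\xi))\det(1+uq''_\ft(\xi))$ is a divergence. The Jacobian cancels $\det p_\ft''(\xi)$, and the exponent becomes
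\[
\om^p_N+\phi\cdot p'(\xi)=\Omega+\big(\om_N^q+\phi\cdot q'(\xi)\big).
\]
The last bracket represents $[\om^q]$, so we obtain the stated sum of local integrals.
\end{proof}

Call a \emph{tautological expression} any linear combination $c$ of monomials $\beta\prod_j(\om^{p_j})^{m_j}$, with $\beta$ a cocycle on $M$. It defines a class in $H_G(Z)$. Let $\W_\eps(c)$ be the corresponding combination of the coefficients of $\prod_j(\tpi\delta_j)^{m_j}/m_j!$ in \eqref{eq:W}. Then Theorem \ref{th:series} reads
\begin{equation}\label{eq:Wc}
\W_\eps(c)=\sum_Z\sum_m\ell_m\big(c\,e^{\tpi[\om]}\big)\,\eps^{(n-m)/2}+O(\eps^\infty).
\end{equation}

\section{Intersection cohomology of the quotient}\label{sec:ih}
\subsection{Admissible classes}
Let $Z$ be stable. Choose traces $\tr$ for $Z$ and $\tr_\sig$ for its faces. The following definition is by recursion on the rank of the group.

\begin{definition}\label{def:adm}
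A class $a\in H_G(Z)$ is \emph{admissible} if
\[
\deg_\zeta\ \tr_\sig\big(a_\sig(\zeta)\,b\big)<\frac{n-n_\sig}{2}
\]
for every proper face $\sig$ and every admissible $b\in H_{G_\sig}(Z_\sig)$. The admissible classes form a graded subspace $\A(Z)$.
\end{definition}

If all stabilizers on $Z$ are finite, there are no proper faces and every class is admissible. By induction, $\A(Z)$ is stable under multiplication by $[\om]$: this factor can be moved from $a_\sig(\zeta)$ to $b$.

Let $\K$ be the derived direct image of the constant sheaf under $EG\times_GZ\to X$. Then $H(X,\K)=H_G(Z)$, the stalk of $\K$ at $[z]$ is $H(BG_z)$, and cup product is induced by a morphism $\K\otimes\K\to\K$. Let $\I$ be the intersection complex of $X$, equal to $\C$ in degree $0$ on $X^\circ$. The terms \emph{split} and \emph{locally split}, and the perverse filtration $P_m$, are explained in the Appendix.

\begin{theorem}\label{th:ih}
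Suppose $Z$ is stable.
\begin{enumerate}
\item The space $\A(Z)$ does not depend on the choice of traces. There is a canonical degree-preserving surjection $\kappa\colon\A(Z)\to IH(X)$.
\item For $a,b\in\A(Z)$, the product $ab$ has no component of degree $>2n$, and
\[
\tr(ab)=\langle\kappa(a),\kappa(b)\rangle .
\]
Thus $IH(X)$ is the quotient of $\A(Z)$ by the radical of $\tr(ab)$.
\item The complex $\K$ is split, and contains $\I$ as a direct summand. A class $a$ lies in $P_mH_G(Z)$ if and only if
\begin{equation}\label{eq:Pm}
\deg_\zeta\ \tr_\sig\big(a_\sig(\zeta)\,b\big)\le\frac{m-n_\sig}2\qquad\text{for all }b\in\A(Z_\sig)
\end{equation}
holds for every face $\sig$, including the improper face $Z$.
\end{enumerate}
\end{theorem}

The only input from algebraic geometry that goes beyond Section \ref{sec:qham} is the following local statement. Let $\K_\sig$ be the analogue of $\K$ for the $G_\sig$-space $Z_\sig$.

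\begin{lemma}\label{lem:locsplit}
The complexes $\K$ and $f_{\sig*}\K_\sig$ are locally split. The functor $f_{\sig*}$ takes the intersection complex of a stratum to a sum of intersection complexes of strata of the same dimension.
\end{lemma}
\begin{proof}
By the retraction of Section \ref{subsec:charts}, in a chart $\K$ is the direct image of the constant sheaf under $[V/H_\C]\to V\qu H_\C$. Kinjo proved that, for a smooth stack with affine diagonal and a good moduli space, this direct image is pure, and is the direct sum of its shifted perverse cohomology sheaves \cite[\S5.1]{kinjo}. Hence it is a sum of shifted intersection complexes. The product structure of the charts shows that $\K$, and hence each summand, is constructible for our stratification.

Over a stratum with stabilizer $H$, the space $Z$ is a bundle with fiber $G/H$ and structure group $N_G(H)/H$. The monodromy of $\cH^j(\K)$ therefore factors through the finite group $\pi_0(N_G(H))$. This proves the claim for $\K$, and hence for $\K_\sig$.

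By Lemma \ref{lem:finite}, $f_{\sig*}$ preserves constructibility. Being locally finite and algebraic, it preserves the strict support and cosupport conditions that characterize intersection complexes. Over a stratum, $f_\sig$ is a finite covering, each component of which lies in one stratum of $X_\sig$. So finiteness of monodromy is preserved as well.
\end{proof}

\subsection{Proof of Theorem \ref{th:ih}}
We use induction on the rank of $G$, and so assume the theorem for all proper faces.

\smallskip
\noindent{\it Step 1: the singular summands are detected on faces.}
Near points with finite stabilizer, $X$ is an orbifold and $\K=\C=\I$. By Lemmas \ref{lem:locsplit} and \ref{lem:A1},
\[
\pH^n(\K)=\I[n]\oplus\cP_n,\qquad\pH^m(\K)=\cP_m\quad(m\ne n),
\]
where $\cP_m$ is a sum of intersection complexes of strata with stabilizers of positive dimension. Put $\K'=\bigoplus_m\cP_m[-m]$.

The direct image of $\C$ under $EG\times_{G_S}Z_\sig\to X_\sig$ is $\K_\sig\otimes\Pol(\fs)$, with $\Pol^j(\fs)$ in degree $2j$. Indeed, pull-back and cup product give a morphism from the latter to the former, which is an isomorphism on stalks. Restriction thus defines
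\[
\res\colon\K\to\E:=\bigoplus_\sig f_{\sig*}\K_\sig\otimes\Pol(\fs),
\]
with one summand for each conjugacy class of proper faces. By induction and Lemma \ref{lem:locsplit}, $\E$ is both split and locally split.

Let $z$ have stabilizer $H$ of positive dimension, and let $S$ be a maximal torus of $H$. The component of $Z^S$ through $z$ is a proper face. Since $H(BH)\to H(BS)$ is injective, $\res$ is injective on the stalk at $[z]$. By Lemma \ref{lem:A1}, each map $\cP_m\to\pH^m(\E)$ has a left inverse. As $\E$ is split, these assemble to a morphism $\E\to\K'$. Let
\[
g\colon\K\xrightarrow{\ \res\ }\E\to\K'
\]
be the composition. On perverse cohomology it is the identity on $\cP_m$. It is zero on $\I[n]$, because $\cP_n$ is semisimple with smaller support. Hence there is a distinguished triangle
\[
\I\xrightarrow{\ \iota\ }\K\xrightarrow{\ g\ }\K'\to\I[1],
\]
in which we normalize $\iota$ to be the identity over $X^\circ$.

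\smallskip
\noindent{\it Step 2: the trace splits the triangle.}
Let $\mathbb D$ be the dualizing complex of the compact space $X$. By Verdier duality, a linear functional on $H^{2n}(X,\K)$ is the same as a morphism $\K\to\mathbb D[-2n]$. For the functional $\tr$, this morphism restricts to the orientation isomorphism over $X^\circ$; this is exactly the definition of a trace. The composition
\[
\K\otimes\I\xrightarrow{1\otimes\iota}\K\otimes\K\to\K\to\mathbb D[-2n]
\]
is adjoint to a morphism $\K\to R\mathcal Hom(\I,\mathbb D[-2n])=\I$. Its composition with $\iota$ is an endomorphism of $\I$ which is the identity on $X^\circ$, and is therefore the identity. We conclude that $\K\cong\I\oplus\K'$, with $g$ the second projection. In particular $\K$ is split.

\smallskip
\noindent{\it Step 3: the pairing.}
Let $\K^{\rm ad}=\I\oplus\ptau_{<n}\K'$ and $\A'=H(X,\K^{\rm ad})\subset H_G(Z)$. This subspace is the pre-image of $IH(X)$ under the canonical map
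\[
P_nH_G(Z)\to P_n/P_{n-1}=IH(X)\oplus H(X,\cP_n[-n]).
\]
Hence $\A'$ and the projection $\kappa\colon\A'\to IH(X)$ involve no choices. The kernel of $\kappa$ is $P_{n-1}H_G(Z)$.

The complexes $\K^{\rm ad}$ and $\I$ satisfy the hypothesis of Lemma \ref{lem:A2}. Thus for $a,b\in\A'$, the class $a\otimes b\in H(X,\K^{\rm ad}\otimes\K^{\rm ad})$ has no component of degree $>2n$, and its component of degree $2n$ comes from some $u\in H_c^{2n}(X^\circ)$. Mapping to $\K$ gives $\tr(ab)=\int u$. Mapping to $\I\otimes\I$ gives $\langle\kappa(a),\kappa(b)\rangle=\int u$. This proves (1) and (2) for $\A'$ in place of $\A(Z)$.

\smallskip
\noindent{\it Step 4: identification with the admissible classes.}
Since $g$ factors through $\res$, the condition $\res(a)\in P_m$ implies $g(a)\in P_m$. For $m=n-1$, the latter condition means $a\in\A'$. Conversely, $\res$ sends $\K^{\rm ad}$ into $\ptau_{\le n-1}\E$, because there is no non-zero morphism $\I[n]\to\pH^n(\E)$. Together with the non-degeneracy of the pairing on $IH(X)$, this shows
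\begin{align}
a\in\A'&\iff\res(a)\in P_{n-1},\label{eq:crit1}\\
a\in P_m&\iff\res(a)\in P_m\text{ and, if $m<n$, }\tr(a\A')=0.\label{eq:crit2}
\end{align}

It remains to make the condition $\res(a)\in P_m$ explicit. By Lemma \ref{lem:locsplit}, it says that for every proper face $\sig$ and every $j$, the part of $a_\sig(\zeta)$ of degree $j$ in $\zeta$ takes values in $P_{m-2j}H_{G_\sig}(Z_\sig)$. (Conjugate faces give equivalent conditions.) Apply (3) to $Z_\sig$. A face $\sig'$ of $Z_\sig$, possibly $\sig$ itself, has $\fs'=\fs\oplus(\fs'\cap\fs^\perp)$. Its condition is that the terms of $\tr_{\sig'}(a_{\sig'}b)$ of degree $j$ on the first summand have degree $\le(m-2j-n_{\sig'})/2$ on the second. Taken over all $j$, this is \eqref{eq:Pm} for $\sig'$.

Hence $\res(a)\in P_m$ if and only if \eqref{eq:Pm} holds for all proper faces. For $m=n-1$ this is Definition \ref{def:adm}, so $\A'=\A(Z)$ by \eqref{eq:crit1}. The remaining condition in \eqref{eq:crit2} is \eqref{eq:Pm} for the improper face. \qed

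\subsection{The localization formula}
We can now combine the two halves.

\begin{theorem}[Localization formula at singular values]\label{th:main}
Let $(M,\om,\Phi)$ be a compact q-Hamiltonian $G$-space, oriented as in Section \ref{subsec:series}. Suppose each component $Z_j$ of $\Phi^{-1}(e)$ is stable, with generic stabilizer of order $k_j$. Let $a,b$ be tautological expressions whose classes are admissible on each $Z_j$. Then
\[
\sum_j\frac1{k_j}\big\langle\kappa(a),\kappa(e^{\tpi[\om]}b)\big\rangle_{Z_j/G}=\lim_{\eps\to0^+}\W_\eps(ab).
\]
If $G$ is simply connected, $M$ is connected, and $\om^p$ exists for all $p$, then there is at most one component, and every class in its intersection cohomology is of the form $\kappa(a)$ with $a$ as above.
\end{theorem}
\begin{proof}
The class $e^{\tpi[\om]}b$ is admissible. By Theorem \ref{th:ih}(2), the terms with $m>n$ in \eqref{eq:Wc} vanish for $c=ab$. The limit therefore exists, and is the sum of the terms with $m=n$. These are the stated pairings, since $k_j\ell_n$ is a trace. The last claim follows from Theorem \ref{th:ih}(1) and the results of \cite{amm,btw} quoted above.
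\end{proof}

If $e$ is a regular value, all classes are admissible and $\kappa$ is the usual isomorphism. We then recover the main theorem of \cite{me}. If $a$ and $b$ have complementary degrees, the factor $e^{\tpi[\om]}$ may be omitted.

\begin{corollary}\label{cor:kirwan}
Let $M$ be a compact, connected Hamiltonian $G$-space whose zero level $Z$ is stable. There exist morphisms $\K\to\I$ which are the identity over $X^\circ$. Every such morphism induces $\kappa$ on $\A(Z)$, and induces a surjection $H_G(M)\to IH(X)$.
\end{corollary}
\begin{proof}
Existence was shown in Step 2. Any such morphism is the identity on the summand $\I$, and is zero on $\ptau_{<n}\K$ by the axioms of a t-structure. Finally, $H_G(M)\to H_G(Z)$ is onto by Kirwan's theorem \cite[Theorem 1]{btw}.
\end{proof}

Kirwan maps with values in $IH(X)$ were first constructed in the symplectic category by Kiem--Woolf \cite{kw1,kw2}, using partial desingularizations.

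\subsection{Two special cases}
We first remove the assumption of stability.

\begin{proposition}\label{prop:unstable}
Let $Z$ be arbitrary. Let $z$ lie over $X^\circ$, let $S$ be a maximal torus of $G_z$, and let $\sig=(S,Z_\sig)$ be the face through $z$. Let $W_\sig$ be the stabilizer of $Z_\sig$ in the finite group $N_G(S)/G_S$. Then $IH(X)=IH(X_\sig)^{W_\sig}$, and the pairing of $X_\sig$ restricts to $\deg f_\sig$ times the pairing of $X$.
\end{proposition}
\begin{proof}
The image of $f_\sig$ contains a neighborhood of $[z]$. By Lemma \ref{lem:finite}, $\dim X_\sig=\dim X$ and $f_\sig$ is a finite covering over $X^\circ$. It preserves the symplectic orientations. By Lemma \ref{lem:locsplit}, the direct image of the intersection complex of $X_\sig$ is the intersection complex of the local system $f_{\sig*}\C|_{X^\circ}$.

Suppose $z'$ and $g.z'$ both lie in $Z_\sig$, over $X^\circ$. Then $S$ and $gSg^{-1}$ are maximal tori of $G_{g.z'}$, so $g$ may be chosen to normalize $S$. Hence $W_\sig$ acts transitively on the fibers over $X^\circ$, and the invariant part of the direct image is $\I$. The two pairings are determined by their restrictions to $X^\circ$, where they differ by the degree.
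\end{proof}

Next we show how the plain degree bounds of \cite{ki,kw1} reappear for balanced actions. The dimension count is the familiar one; compare \cite{mr,he}.

\begin{proposition}\label{prop:sym}
Let $Z$ be stable. Suppose that each symplectic slice $V$ is isomorphic to its dual, as a complex representation of a maximal torus of the stabilizer. Then $\kappa$ is an isomorphism, and $a$ is admissible if and only if
\begin{equation}\label{eq:plain}
\deg_\zeta a_\sig(\zeta)<\frac{n-n_\sig}2\qquad\text{for all proper faces }\sig .
\end{equation}
\end{proposition}
\begin{proof}
Let $R$ be a stratum with stabilizer $H$ of positive dimension, and let $\mathcal N\subset V_1$ be the nullcone. A summand of $\cP_m$ belonging to $R$ contributes to the $H$-equivariant cohomology of $V_1$ with supports in $\mathcal N$, in degree $m-d_R$. This forces $m-d_R\ge2\on{codim}_\C\mathcal N$.

By the Hilbert--Mumford criterion, $\mathcal N$ is a finite union of $H_\C$-saturations of subspaces on which some cocharacter has positive weights. Each such subspace is stable under a Borel subgroup, and has dimension $\le\hh\dim_\C V_1$. Hence
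\[
2\on{codim}_\C\mathcal N\ge\dim_\C V_1-\dim H+\on{rank}H>n-d_R .
\]
So $\cP_m=0$ for $m\le n$, and $\ker\kappa=P_{n-1}H_G(Z)=0$. The hypothesis is inherited by faces, so also $P_{n_\sig-1}H_{G_\sig}(Z_\sig)=0$. Thus \eqref{eq:crit1} implies \eqref{eq:plain}. The converse holds in general, by definition.
\end{proof}

\section{The Witten formulas for arbitrary markings}\label{sec:moduli}
In this section $G$ is simply connected, and $M$ is the q-Hamiltonian space \eqref{eq:M}. We assume that $Z=\Phi^{-1}(e)$ is non-empty. It is then connected, and $X=\M$.

\subsection{Faces and generators}
Let $S\subset T$ be a torus, $L=G_S$, and $L'=[L,L]$. The group $L'$ is simply connected, with maximal torus $T'=T\cap L'$. The components of $M^S$ are the manifolds
\[
Y=L^{2s}\times\Co_1'\times\cdots\times\Co_r',
\]
where $\Co'_l$ is the $L$-conjugacy class of an element $t_l\in\Co_l\cap T$. The center of $L$ acts trivially on $Y$. So only those $S$ which are the identity component of this center give faces, and we assume $S$ to be of this type.

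If $Y$ meets $Z$, then $t_1\cdots t_r\in L'$. Under this condition $\Phi(Y)\subset L'$, and $Y$ is a connected q-Hamiltonian $L'$-space. Hence $Y\cap Z$ is connected or empty. It is a face $Z_\sig$ precisely when it contains a point with finite stabilizer in $L'$, and then
\[
n_\sig=s\dim L+\hh\sum_l\dim\Co_l'-\dim L'.
\]
Since $L'\to L/S$ is a finite covering, we may use $L'$ in place of $G_\sig$. We allow $L=G$ and $Y=M$.

For $s\ge2$, every $Y$ with $t_1\cdots t_r\in L'$ gives a face. Indeed, choose $g_1,\tilde g_1$ generating a dense subgroup of $L'$, and solve $\Phi=e$ using the fact that every element of $L'$ is a commutator. In particular $Z$ is then stable, and $k$ is the order of the center of $G$.

The ring $H_L(Y)=H_{L'}(Y)\otimes\Pol(\fs)$ is generated by the coefficients of the classes
\begin{equation}\label{eq:beta}
\beta=Q\,\exp\Big(\sum_{j=1}^s\big(g_j^*\eta_L^{u_j}+\tilde g_j^*\eta_L^{v_j}\big)\Big)\prod_{l=1}^r\beta_{Q_l}.
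\end{equation}
Here $Q\in\Pol(\fl)^L$, and $u_j,v_j$ are $L$-invariant polynomials with odd formal parameters as coefficients. The polynomial $Q_l\in\Pol(\ft)$ is invariant under the stabilizer $W_l$ of $t_l$ in the Weyl group $W_L$, and $\beta_{Q_l}\in H_L(\Co'_l)$ is the class restricting to $Q_l$ at $t_l$.

Higher q-Hamiltonian forms $\om^p$ on $Y$, for all $p\in\Pol(\fl)^L$, are constructed in \cite[\S\S7.1--7.4]{me}; the construction applies to any compact connected group. All we need to know is their pull-back to a component $F=T^{2s}\times\{\text{point}\}$ of $Y^T$. It is
\begin{equation}\label{eq:omF}
\om^p(\xi)|_F=\sum_{j=1}^s\theta_j\cdot p''_\ft(\xi)\,\tilde\theta_j ,
\end{equation}
where $\theta_j,\tilde\theta_j$ are the Maurer--Cartan forms of the $j$-th pair of factors. (If the sign convention for $\om$ gives the opposite order, exchange $g_j$ and $\tilde g_j$ in \eqref{eq:beta}.)

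For $\zeta\in\fs$, formula \eqref{eq:eta} shows that $\om^p(\zeta+\cdot)$ is a higher form for the $L'$-space $Y$ and the polynomial $p(\zeta+\cdot)$. By \cite{btw}, the classes \eqref{eq:beta} and $[\om^p]$, at $\zeta=0$, generate $H_{L'}(Y\cap Z)$.

The generators for $G$ restrict to classes on $Y$ of the same kind. One restricts $Q,u_j,v_j,p$ to $\fl$, and replaces $Q_l$ by a Weyl translate. Note that \eqref{eq:omF} holds for the restricted forms $\om^p$, and is linear in $p$. Hence all products $a_\sig(\zeta)\,b$ in Definition \ref{def:adm} are combinations of coefficients of $\beta e^{\tpi\om^p}$, with fixed point data given by \eqref{eq:beta} and \eqref{eq:omF}.

\subsection{Fixed point contributions}
Define $D_L$ and $D_{L'}$ by \eqref{eq:D}, using the roots of $L$ and the tori $T$ and $T'$ respectively. Let $\Delta_l$ be the product of the positive roots $\alpha$ of $L$ with $t_l^\alpha\neq1$. Put
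\[
E(\xi)=Q(\xi)\exp\Big(-\frac1{\tpi}\sum_{j=1}^su_j'(\xi)\cdot p_\ft''(\xi)^{-1}v_j'(\xi)\Big).
\]

\begin{proposition}\label{prop:explicit}
For $\zeta\in\fs$, the Witten series of the $L'$-space $Y$, for the forms $\beta(\zeta+\cdot)$ and $\om^p(\zeta+\cdot)$, is
\begin{equation}\label{eq:WY}
\W^Y_\eps=\pm\sum_\lambda e^{-\eps\|\xi'\|^2}\,\frac{D_L(\xi)^s}{D_{L'}(\xi)}\,E(\xi)\sum_{(w_l)}\Big(\prod_lw_l^{-1}t_l\Big)^{\lambda}\prod_l\frac{Q_l(w_l\xi)}{\Delta_l(w_l\xi)} .
\end{equation}
Here $\lambda$ runs over the regular dominant weights of $L'$, and $w_l$ over $W_l\backslash W_L$. We have put $\xi=\zeta+\xi'$, where $\xi'\in\ft'[[\delta]]$ is determined by the condition that the $\ft'$-component of $p'(\xi)$ be $\lambda$. The sign depends only on $Y$.

For $Y=M$, write $t_l=\exp\mu_l$ with $\mu_l$ in the fundamental alcove, and let $2\rho_l$ be the sum of the positive roots with $t_l^\alpha=1$. Then
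\begin{equation}\label{eq:WM}
\W_\eps=\sum_\lambda e^{-\eps\|\xi\|^2}D_G(\xi)^{s-1}E(\xi)\prod_{l=1}^r\Big((-1)^{2\rho_l\cdot\mu_l}\!\!\sum_{w\in W_l\backslash W}\!\frac{Q_l(w\xi)\,t_l^{w\lambda}}{\Delta_l(w\xi)}\Big).
\end{equation}
\end{proposition}
\begin{proof}
The calculation follows \cite[\S7]{me}. The zero set of $\lambda_Y$ has components $F=T^{2s}\times\{(w_l^{-1}t_l)_l\}$, and $\Phi$ has the constant value $\prod_lw_l^{-1}t_l$ on $F$. The integral over $F$ is a product over the factors of $Y$.

For a factor $L^2$, oriented symplectically at $(e,e)$, the normal bundle of $T^2$ is trivial, with weights the roots of $L$. Its Euler class is $\prod_{\alpha>0}(-(\alpha\cdot\xi)^2)$. By \eqref{eq:eta} and \eqref{eq:omF}, the integral in the numerator is
\[
\int_{T^2}e^{\tpi\,\theta\cdot p''_\ft\tilde\theta-u'\cdot\theta-v'\cdot\tilde\theta}=(\tpi)^{\dim T}\vol_T^2\,\det p''_\ft\;e^{-\frac1{\tpi}u'\cdot(p''_\ft)^{-1}v'},
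\]
as one sees by diagonalizing $p''_\ft$. These factors give $D_L^s$ and the exponential in $E$.

At $w^{-1}t_l\in\Co_l'$, the class $\beta_{Q_l}$ restricts to $Q_l(w\xi)$. The Euler class is $\pm\Delta_l(w\xi)$, with a sign independent of $w$. This proves \eqref{eq:WY}.

For $Y=M$, the canonical orientation is the product of those of the factors, and on $\Co_l$ it gives the sign $(-1)^{2\rho_l\cdot\mu_l}$; see \cite{amw} and \cite[\S2.1]{me}.
\end{proof}

Unless $Q_l$ is $W$-invariant, it cannot be taken out of the sum over $w$ in \eqref{eq:WM}.

\begin{theorem}[Witten's formula]\label{th:moduli}
Let $G$ be compact and simply connected, and let the genus $s\ge0$ and the classes $\Co_1,\ldots,\Co_r$ be arbitrary, with $\M\ne\emptyset$.
\begin{enumerate}
\item Suppose $Z$ is stable, as is always the case for $s\ge2$. Then every class in $IH(\M)$ is $\kappa(a)$ for an admissible polynomial $a$ in the generators. For two such polynomials,
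\[
\big\langle\kappa(a),\kappa(e^{\tpi[\om]}b)\big\rangle=k\lim_{\eps\to0^+}\W_\eps(ab),
\]
with $\W_\eps$ given by \eqref{eq:WM}.
\item A polynomial $a$ in the generators is admissible if and only if, for each proper face $Z_\sig=Y\cap Z$ and each admissible polynomial $b$ in the generators of that face, the coefficient of $\eps^0$ in the asymptotic expansion of $\W_\eps^Y(a_\sig(\zeta)b)$ has degree $<(n-n_\sig)/2$ in $\zeta$. The same criterion determines which $b$ are admissible.
\item If $Z$ is not stable, then $IH(\M)=IH(X_\sig)^{W_\sig}$ for the face of Proposition \ref{prop:unstable}. Statements (1) and (2) hold for $X_\sig$, with \eqref{eq:WY} at $\zeta=0$ in place of \eqref{eq:WM}.
\end{enumerate}
\end{theorem}
\begin{proof}
Part (1) is Theorem \ref{th:main} with Proposition \ref{prop:explicit}. By \eqref{eq:Wc}, the coefficient in (2) is a non-zero constant times $\tr_\sig(a_\sig(\zeta)\,b\,e^{\tpi[\om]})$, for a trace of $Z_\sig$. Multiplication by $e^{\tpi[\om]}$ is an automorphism of $\A(Z_\sig)$, and all classes on $Z_\sig$ are polynomials in the generators. So (2) is Definition \ref{def:adm}. The faces of a face are again of the form $Y\cap Z$, so the same arguments apply to $Z_\sig$. This gives the last sentence of (2) and, with Proposition \ref{prop:unstable}, part (3).
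\end{proof}

Admissible classes have degree at most $2n$. Hence (2) is a finite system of linear equations, and no knowledge of the relations among the generators is needed.

\begin{remark}
For a general compact connected group, each component of the moduli space is a finite quotient of the product of a torus with a moduli space for a simply connected group. Its intersection cohomology is the invariant part of that of the product.
\end{remark}

\subsection{Central markings}
Let $s\ge2$, and let there be a single marking, by a central element $c$. The symplectic slice at a flat bundle is $H^{0,1}$ of the closed surface, with coefficients in the complexified adjoint bundle. Under a torus in the stabilizer, the summands of opposite weights in this bundle are dual flat unitary bundles. They have the same rank and the same $h^0$, hence the same $h^1$ by Riemann--Roch. So Proposition \ref{prop:sym} applies.

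The proper faces correspond to the Levi subgroups $L\ne G$ with $c\in L'$. We find that $IH(\M)$ is the space of classes whose restriction to each such face has degree less than
\[
\hh\big((s-1)(\dim G-\dim L)-\dim S\big)
\]
in $\zeta$, and that its pairing is given by \eqref{eq:WM}. For $G=\SU(N)$, the pairings were computed by iterated residues in \cite{jkkw2,ft}.

\begin{example}
Let $G=\SU(2)$ with the basic inner product, so that $\vol_G^2=1/(2\pi^2)$, and take $s=2$, $c=e$. The admissible classes are those whose restriction to $T^4$ is independent of $\zeta$. They include the powers of $[\om]$. We have
\[
\lim_{\eps\to0^+}\W_\eps(1)=\frac{(\tpi)^3}{2\pi^2}\sum_{m\ge1}\frac1{m^2}=\frac{(\tpi)^3}{12}.
\]
Since $k=2$, this gives $\langle1,[\om]^3\rangle=1$, in agreement with $\M=\C P^3$.
\end{example}

\subsection{An example with nine markings}
Classes satisfying the plain bounds \eqref{eq:plain} are always admissible. We conclude by showing that there may be too few of them.

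\begin{proposition}\label{prop:nine}
Let $G=\SU(3)$, $s=0$ and $r=9$, with each $\Co_l$ the class of $t=\on{diag}(e^{\tpi/3},1,e^{-\tpi/3})$. Then $Z$ is stable, and the classes satisfying \eqref{eq:plain} do not map onto $IH^{18}(\M)$.
\end{proposition}
\begin{proof}
The point $z=(t,\ldots,t)$ lies in $Z$, and has stabilizer $T$. Its symplectic slice $V$ is the parabolic cohomology of the adjoint local system, with the cup product form \cite{ghjw}. There are three roots $\alpha$ with $t^\alpha=e^{\tpi/3}$, and their sum is zero. Each defines a local system of rank one with nine monodromies $e^{\tpi/3}$. Its cohomology has signature $(2,5)$, up to order \cite[(2.21)]{dm}. Hence the weights of $V$ are $x_1,x_2,x_3$, each with multiplicity $5$, and $-x_1,-x_2,-x_3$, each with multiplicity $2$, where $x_1+x_2+x_3=0$.

It follows that $Z$ is stable, with $n=19$. Apart from the open stratum and the origin, the chart $V\qu T_\C$ has three strata $R_i$, with stabilizer algebras $\ker x_i$. These give faces with $n_\sig=6$. The nullcone $\mathcal N$ is a union of three subspaces of codimension $9$, with Euler classes $\pm(x_1x_2x_3)^2x_i^3$, and three of codimension $12$. In particular, $H_T^{18}(V,V\setminus\mathcal N)$ has dimension $3$.

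We claim that the stalk of $\I$ at $[z]$ is non-zero in degree $18$. In this degree the stalk of $\K$ is $\Pol^9(\ft)$, of dimension $10$. The summands of $\K$ supported at $[z]$ contribute at most $3$, by the previous paragraph. In the chart, the local systems $\cL_{R_i,m}$ of Lemma \ref{lem:A1} are trivial of rank $\le1$. The closure of $R_i$ is the cone over $\C P^4\times\C P^1$. It has a small resolution with fiber $\C P^1$, so its intersection complex has a stalk of total dimension $2$. Each $R_i$ thus contributes at most $2$ in any given degree. Since $10>3+3\cdot2$, the claim follows.

The classes $\beta_{Q_1}$ show that $H_G(Z)$ maps onto the stalk of $\K$ at $[z]$. Since $\K=\I\oplus\K'$, some class in $IH^{18}(\M)$ has non-zero stalk at $[z]$.

Now let $a\in H_G^{18}(Z)$ satisfy \eqref{eq:plain}, and let $f\in\Pol^9(\ft)$ be its stalk. Along $\ker x_i$ it has degree $\le6$, so it is divisible by $x_i^3$. Hence $f$ is a multiple of
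\[
(x_1x_2x_3)^3=\tfrac13(x_1x_2x_3)^2\,(x_1^3+x_2^3+x_3^3).
\]
The right hand side is a combination of the Euler classes above. So $f$ comes from the cohomology of $\K$ with supports in $[z]$. For $\I$, the map from cohomology with supports in $[z]$ to the stalk is zero. Therefore $\kappa(a)$ has zero stalk at $[z]$.
\end{proof}

\appendix
\section{Locally split complexes}
Let $X$ be stratified as in Section \ref{subsec:charts}. We consider complexes of sheaves that are bounded below, and whose cohomology sheaves are local systems of finite rank on the strata. We use the middle perversity t-structure \cite{bbd}. Thus $\E$ has perverse degrees $\le m$ if and only if $\cH^j(\E)|_R=0$ for all strata $R$ and all $j>m-d_R$.

We write $IC(R,\cL)$ for the perverse sheaf obtained by intermediate extension of $\cL[d_R]$. If $\dim X=2n$, then $\I=IC(X^\circ,\C)[-n]$. The intersection pairing is induced by the morphism $\I\otimes\I\to\mathbb D[-2n]$ extending the product on $X^\circ$, and it identifies $\I$ with $R\mathcal Hom(\I,\mathbb D[-2n])$ \cite{gm}.

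The \emph{perverse filtration} $P_mH(X,\E)$ is the image of $H(X,\ptau_{\le m}\E)$. It is preserved by all morphisms. We call $\E$ \emph{split} if $\E\cong\bigoplus_m\pH^m(\E)[-m]$. We call $\E$ \emph{locally split} if it is locally a direct sum of shifts of complexes $IC(R,\cL)$, and if its cohomology sheaves have finite monodromy on each stratum.

\begin{lemma}\label{lem:A1}
If $\E$ is locally split, there is a canonical decomposition
\[
\pH^m(\E)=\bigoplus_RIC(R,\cL_{R,m}),\qquad\cL_{R,m}\subset\cH^{m-d_R}(\E)|_R,
\]
and $\pH^m(\E)$ is semisimple. A morphism of locally split complexes which is injective on the cohomology stalks along $R$ induces split injections on the summands $IC(R,\cL_{R,m})$.
\end{lemma}
\begin{proof}
There are no non-zero morphisms between the perverse sheaves $IC(R,\cL)$ of different strata. Hence the local decompositions of $\pH^m(\E)$ by strata are unique, and they glue. By the support conditions,
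\[
\cL_{R,m}=\cH^{-d_R}(\pH^m(\E))|_R=\cH^{m-d_R}(\ptau_{\le m}\E)|_R .
\]
The map from the right hand side to $\cH^{m-d_R}(\E)|_R$ is functorial in $\E$. It is injective, since $\ptau_{\le m}\E$ is locally a direct summand of $\E$. So $\cL_{R,m}$ has finite monodromy and is semisimple. A morphism that is injective on stalks along $R$ is injective on $\cL_{R,m}$, and an injection into a semisimple local system splits.
\end{proof}

\begin{lemma}\label{lem:A2}
Let $\dim X=2n$. Suppose that $\E|_{X^\circ}=\C$, and that $\cH^j(\E)|_R=0$ for $j\ge n-d_R$ on all other strata. Then $H_c^j(X^\circ)\to H^j(X,\E\otimes\E)$ is an isomorphism for $j\ge2n$.
\end{lemma}
\begin{proof}
On a stratum $R\ne X^\circ$, the cohomology sheaves of $\E\otimes\E$ lie in degrees $\le2(n-d_R)-2$. Hence $H^j_c(R,\E\otimes\E)=0$ for $j>2n-2$. By induction over the strata, the same holds for the compact set $X\setminus X^\circ$. Now use the long exact sequence of the open subset $X^\circ$.
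\end{proof}

\end{document}
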